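\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Ergodic theorems for balls and spheres]{A direct proof of the noncommutative ergodic theorems for balls and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L52, 37A15; Secondary 46L51, 42B25}

\begin{abstract}
We give a short, self-contained proof of Hong's noncommutative versions of the pointwise ergodic theorems of Wiener and Jones, for all the exponents and dimensions he treats. The weak maximal inequality for balls comes from the contraction principle. For data in $L_2$, the difference between the spherical and the ball average is a Fourier integral in the logarithm of the radius, so it tends to zero by the Riemann--Lebesgue lemma. One operator inequality then covers every $p>n/(n-1)$. The proof uses no transference, martingales, square functions or interpolation theorem. As a complement, we recover the dimension-free strong maximal inequalities by interpolation.
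\end{abstract}

\maketitle

\section{Introduction}

Denote by $\beta_r$ and $\sigma_r$ the uniform probability measures on the ball and on the sphere of radius $r$ about the origin of $\R^n$. Given a measure-preserving action of $\R^n$, one may average a function $f\in L_p$ against either measure. Wiener \cite{Wie} proved that for $1\le p<\infty$ the ball averages converge almost everywhere to the invariant part of $f$ as $r\to\infty$. Jones \cite{Jon} proved the same for spheres when $n\ge3$ and $n/(n-1)<p<\infty$.

\bigskip

Hong \cite[Theorems 4.1 and 5.1]{Hon} extended both results to a trace-preserving action $\alpha$ of $\R^n$ on a semifinite von Neumann algebra $\M$. Write
$$B_rx=\int\alpha(v)x\,d\beta_r(v),\qquad S_rx=\int\alpha(v)x\,d\sigma_r(v).$$
In the classical ranges of $n$ and $p$, and for every $x\in L_p(\M)$, he showed that these averages converge bilaterally almost uniformly to the invariant part $Fx$ as $r\to\infty$, and to $x$ as $r\to0$.

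His proof has several layers. A noncommutative Calder\'on transference principle moves the maximal inequalities to operator-valued functions on $\R^n$. There, balls are handled by Mei's Hardy--Littlewood inequality \cite{Mei}, which rests on noncommutative martingale theory. Spheres are cut into Littlewood--Paley pieces, as in \cite{Rub,Jam}. Each piece needs a kernel estimate, two square function estimates, interpolation of noncommutative maximal norms, and a weighted form of Wiener's theorem. Later papers treat other groups and other averages \cite{HLW,LLLW,LL} and shorten the proof of the interpolation theorem \cite{CR}. We know of no proof of the spherical theorem in its full range that avoids the passage through operator-valued harmonic analysis.

\bigskip

Our aim is to prove Hong's two theorems directly on $\M$. For balls, we solve the equation $u=(x+Tu-1)_+$ in $L_2(\M)$, where $T$ is a damped Gaussian average. The kernel of $u$ supplies the projection needed for the weak type $(1,1)$ inequality. For spheres, we start from the formula
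$$S_rx-B_rx=\int_\R r^{it}g(t)\,dt,\qquad \|g(t)\|_2\le C(1+|t|)^{-n/2}\|x\|_2 .$$
It reduces the case $p=2$ to the Riemann--Lebesgue lemma, at both ends $r\to0$ and $r\to\infty$. Together with positivity, it also shows that each positive $x\in L_p(\M)$, $p>n/(n-1)$, admits a single operator $a\ge0$ with
$$S_rx\le 1+CB_r(x^p)+a\quad\text{for all }r>0,\qquad \|a\|_2^2\le C\|x\|_p^p .$$
The weak type $(p,p)$ inequality for spheres can be read off from this, and convergence requires nothing stronger. Besides basic functional analysis and noncommutative integration, we use only classical formulas for the Bessel and Gamma functions.

\bigskip

Several of the ideas have a history. The Mellin transform approach to spherical means is due to Cowling and Mauceri \cite{CM79,CM85}, and Mellin transforms were applied to noncommutative semigroups in \cite{JM,JW}. That method normally calls for $L_p$ bounds on imaginary powers of the generator; we need only the trivial $L_2$ bound. Letting a frequency cutoff depend on the height of the function is a form of Bourgain's summation argument \cite{Bou}. Lemma \ref{lem:fixed} is a case of Yeadon's maximal inequality \cite{Yea}. Our proof of it solves a discrete obstacle problem, in the spirit of Garsia's proof of Hopf's inequality \cite{Gar}; see \cite{OSS} for a recent use of obstacle problems in scalar weak type estimates. The comparison of balls with Gaussians comes from Stein and Str\"omberg \cite{SS}. The two lemmas of Section 2 and the dense sets of Section 3 are standard.

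\bigskip

Section 2 fixes the framework. Sections 3 and 4 contain the complete proofs for balls and for spheres. The remaining parts are complements and play no role in those proofs: Section 5 derives the dimension-free strong inequalities of \cite{Hon}, and the Appendix gives a brief proof of the transference principle.

\section{Preliminaries and framework}

\subsection{Noncommutative $L_p$-spaces and group actions}
Let $\tau$ be a normal semifinite faithful trace on a von Neumann algebra $\M$. We write $L_p=L_p(\M,\tau)$, and $L_p^+$ for its positive cone; see \cite{PX}. Operator inequalities are understood in the algebra of $\tau$-measurable operators, whose positive cone is closed under convergence in measure. For projections we put $e^\perp=1-e$ and recall that $\tau((\bigwedge_ke_k)^\perp)\le\sum_k\tau(e_k^\perp)$.

Throughout, $\alpha$ is a weak$^*$ continuous action of $\R^n$ by trace-preserving automorphisms of $\M$. It extends to a strongly continuous isometric action on $L_p$ for $1\le p<\infty$. If $\mu$ is a probability measure, then $\alpha(\mu)=\int\alpha(v)\,d\mu(v)$ is a positive contraction on $\M$ and on each $L_p$. In this notation $B_r=\alpha(\beta_r)$ and $S_r=\alpha(\sigma_r)$.

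On $L_2$ the action is unitary, so there is a spectral measure $E$ on $\R^n$ with
\begin{equation}\label{eq:spectral}
\alpha(\mu)=\int\widehat\mu(\xi)\,dE(\xi),\qquad \widehat\mu(\xi)=\int\exp(iv\cdot\xi)\,d\mu(v).
\end{equation}
The projection onto the invariant vectors is $F=E(\{0\})$. By dominated convergence, $B_r$ tends strongly on $L_2$ to $F$ as $r\to\infty$ and to the identity as $r\to0$. In particular $|\tau(yFx)|\le\|x\|_p\|y\|_{p'}$ for $x,y\in L_1\cap\M$. Thus $F$ extends to a contraction on $L_p$, $1\le p<\infty$. This is the usual conditional expectation onto the invariant elements.

\subsection{Weak maximal inequalities}
Let $X$ be a Banach space and $1\le p<\infty$. A family of linear maps $T_r:X\to L_p$ is of \emph{weak type $p$} if there is a constant $C$ such that every $x\in X$ admits a projection $e\in\M$ with
\begin{equation}\label{eq:weak}
\tau(e^\perp)\le C\|x\|^p,\qquad \sup_r\|e(T_rx)e\|_\infty\le C.
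\end{equation}
Applying this to multiples of $x$ gives the customary form with a level $\lambda>0$. Taking meets of projections shows that a sum of two such families is of weak type $p$. For the same reason, when $X=L_p$ it suffices to check \eqref{eq:weak} for $x\ge0$. A single bounded map $T:X\to L_p$ is of weak type $p$ by Chebyshev's inequality, with $e=1_{[0,1]}(|Tx|)$.

The next lemma lets us pass to a limit in such estimates.

\begin{lemma}\label{lem:limit}
Let $Y\subset L_p^+$, and let $0\le w_j\le1$ satisfy $\limsup_j\tau(1-w_j)\le K$. Suppose that each $y\in Y$ satisfies $\|y^{1/2}w_j\|_\infty^2\le\lambda$ for all large $j$. Then there is a projection $e$ with $\tau(e^\perp)\le2K$ and $eye\le4\lambda$ for all $y\in Y$.
\end{lemma}

\begin{proof}
Let $w$ be a weak$^*$ cluster point of $(w_j)$. The trace is weak$^*$ lower semicontinuous on $\M^+$, and so is the function
$$b\mapsto\|y^{1/2}b\|_\infty=\sup\{|\tau(zy^{1/2}b)|:z\in L_1\cap\M,\ \|z\|_1\le1\}.$$
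Hence $\tau(1-w)\le K$ and $\|y^{1/2}w\|_\infty^2\le\lambda$. Take $e=1_{[1/2,1]}(w)$. Then $e^\perp\le2(1-w)$, and $e=wh$ with $\|h\|_\infty\le2$.
\end{proof}

\subsection{Noncommutative pointwise convergence}
One says that $y_r\to y$ \emph{bilaterally almost uniformly} (b.a.u.) if there are projections $e$, with $\tau(e^\perp)$ arbitrarily small, such that $\|e(y_r-y)e\|_\infty\to0$. Such limits may be added. In the following Banach principle, the limit is taken either as $r\to0$ or as $r\to\infty$.

\begin{lemma}\label{lem:banach}
Let $T_r:X\to L_p$ be of weak type $p$. If $T_rx\to0$ b.a.u.\ for all $x$ in a dense subset of $X$, then this holds for all $x\in X$.
\end{lemma}

\begin{proof}
Fix $x\in X$ and $\varepsilon>0$. For $k\ge1$ choose $x_k$ in the dense subset with $C\|k(x-x_k)\|^p\le2^{-k}\varepsilon$. There are projections $e_k,f_k$, whose complements have trace at most $2^{-k}\varepsilon$, such that
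$$\sup_r\|e_kT_r(x-x_k)e_k\|_\infty\le C/k,\qquad \|f_k(T_rx_k)f_k\|_\infty\to0.$$
Put $e=\bigwedge_k(e_k\wedge f_k)$. Then $\tau(e^\perp)\le2\varepsilon$, and $\limsup_r\|e(T_rx)e\|_\infty\le C/k$ for every $k$.
\end{proof}

In Sections 3 and 4, constants depend only on $n$ and $p$, and $C$ may change from line to line.

\section{Noncommutative Wiener's ergodic theorem}

We begin with balls. The following is \cite[Theorem 4.1]{Hon}.

\begin{theorem}\label{thm:wiener}
Let $n\ge1$, $1\le p<\infty$ and $x\in L_p$. Then $B_rx\to Fx$ b.a.u.\ as $r\to\infty$, and $B_rx\to x$ b.a.u.\ as $r\to0$.
\end{theorem}

It is a consequence of a weak maximal inequality, which we prove afterwards.

\begin{proposition}\label{pro:ball}
For $1\le p<\infty$, the family $(B_r)_{r>0}$ is of weak type $p$ on $L_p$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:wiener}]
The families $B_r-F$ and $B_r-\mathrm{id}$ are of weak type $p$, and $L_2\cap L_p$ is dense in $L_p$. By Lemma \ref{lem:banach}, it therefore suffices to treat $p=2$, and then only a dense set of $x$.

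Let $y\in L_2\cap\M$ and $s>0$. The elements $x=Fy+y-B_sy$ are dense in $L_2$, since they tend to $y$ as $s\to\infty$. They satisfy
$$\|B_rx-Fx\|_\infty\le\|\beta_r-\beta_r*\beta_s\|_1\|y\|_\infty\to0\qquad(r\to\infty).$$
The elements $x=B_sy$ are dense, since they tend to $y$ as $s\to0$. They satisfy
$$\|B_rx-x\|_\infty\le\|\beta_s-\beta_s*\beta_r\|_1\|y\|_\infty\to0\qquad(r\to0).$$
Both limits follow by scaling from the continuity of translation in $L_1(\R^n)$.
\end{proof}

The projections for Proposition \ref{pro:ball} come from a fixed point.

\begin{lemma}\label{lem:fixed}
Let $T=\theta\alpha(\mu)$, where $0<\theta<1$ and $\mu$ is a probability measure. For every $x\in L_1^+\cap\M$ there is a projection $e$ such that
$$\tau(e^\perp)\le\|x\|_1,\qquad e\Big(\sum_{k=0}^{m-1}T^kx\Big)e\le m\quad\text{for all }m\ge1.$$
\end{lemma}

\begin{proof}
For $y\in L_2^+$ put $u=(y-1)_+$ and $v=(1-y)_+$. Then $u\in L_1\cap L_2$, $v\in\M$, $uv=0$ and $y-1=u-v$. If $y',u',v'$ is another such triple, then
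$$\tau\big((u-u')(y-y')\big)=\|u-u'\|_2^2+\tau(uv')+\tau(u'v)\ge\|u-u'\|_2^2 .$$
So $y\mapsto(y-1)_+$ is $1$-Lipschitz on $L_2^+$. The contraction principle now gives $u\in L_2^+$ with
$$u=(x+Tu-1)_+ .$$
In particular $u\in L_1$. Put $z=\min(x+Tu,1)$, so that $x=z+u-Tu$, and let $e$ be the projection onto the kernel of $u$. By functional calculus $e^\perp\le z\le1$. Hence
$$\tau(e^\perp)\le\tau(z)=\tau(x)-(1-\theta)\tau(u)\le\tau(x).$$
Moreover,
$$\sum_{k=0}^{m-1}T^kx=\sum_{k=0}^{m-1}T^kz+u-T^mu\le m+u,$$
and $eue=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:ball}]
For $x\in L_p^+$ we have $0\le B_rx\le1+B_r(x^p)$. So it is enough to consider $p=1$ and $x\in L_1^+$.

Let $\gamma_t$ be the Gaussian measure with density $(2\pi t)^{-n/2}\exp(-|v|^2/2t)$. Comparing densities gives a constant $c=c(n)$ such that
\begin{equation}\label{eq:gauss}
\beta_r\le c\gamma_t\qquad(r^2\le t\le2r^2).
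\end{equation}
For $j\ge2$, let $e_j$ be the projection given by Lemma \ref{lem:fixed} for
$$T_j=(1-j^{-2})\alpha(\gamma_{1/j}),\qquad x_j=\min(x,j).$$
Note that $T_j^k=(1-j^{-2})^k\alpha(\gamma_{k/j})$.

Fix $r$ and $i$. When $j$ is large, the interval $[jr^2,2jr^2]$ contains at least $jr^2/2$ integers $k$. Each of them has $(1-j^{-2})^k\ge1/2$, so that $B_rx_i\le2cT_j^kx_j$. Averaging over these $k$, we get
$$e_j(B_rx_i)e_j\le\frac{4c}{jr^2}\,e_j\Big(\sum_{0\le k\le2jr^2}T_j^kx_j\Big)e_j\le12c$$
for all large $j$. Lemma \ref{lem:limit} yields a projection $e$ with $\tau(e^\perp)\le2\|x\|_1$ and $e(B_rx_i)e\le48c$ for all $r$ and $i$. Since $x_i\to x$ in $L_1$, the same bound holds for $e(B_rx)e$.
\end{proof}

\section{Noncommutative Jones' ergodic theorem}

We turn to spheres, and assume $n\ge3$ throughout this section. The following is \cite[Theorem 5.1]{Hon}.

\begin{theorem}\label{thm:jones}
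Let $n/(n-1)<p<\infty$ and $x\in L_p$. Then $S_rx\to Fx$ b.a.u.\ as $r\to\infty$, and $S_rx\to x$ b.a.u.\ as $r\to0$.
\end{theorem}

For $g$ in the Bochner space $L_1(\R;L_2)$, put
$$I_rg=\int_\R r^{it}g(t)\,dt,\qquad r>0.$$
The first two lemmas show that $S_rx-B_rx\to0$ b.a.u.\ when $x\in L_2$.

\begin{lemma}\label{lem:mellin}
For each $x\in L_2$ there is a continuous function $g:\R\to L_2$ such that $\|g(t)\|_2\le C(1+|t|)^{-n/2}\|x\|_2$ and $S_rx-B_rx=I_rg$ for all $r>0$.
\end{lemma}

\begin{proof}
With $\rho=|\xi|$, the Fourier transforms of the sphere and the ball are
$$\widehat\sigma_1(\xi)=\Gamma(\tfrac n2)(2/\rho)^{\frac n2-1}J_{\frac n2-1}(\rho),\qquad \widehat\beta_1(\xi)=\Gamma(\tfrac n2+1)(2/\rho)^{\frac n2}J_{\frac n2}(\rho).$$
By the recurrence $J_{\nu-1}+J_{\nu+1}=(2\nu/\rho)J_\nu$, their difference is
$$m(\rho)=-\Gamma(\tfrac n2)(2/\rho)^{\frac n2-1}J_{\frac n2+1}(\rho).$$
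This is $O(\rho^2)$ at $0$ and $O(\rho^{(1-n)/2})$ at infinity, hence integrable against $d\rho/\rho$. Weber's integral \cite[\S13.24]{Wat} states that
$$\int_0^\infty J_\nu(\rho)\rho^{z-1}d\rho=\frac{2^{z-1}\Gamma(\frac{\nu+z}2)}{\Gamma(1+\frac{\nu-z}2)},\qquad-\nu<\Re z<\tfrac12 .$$
Taking $\nu=\frac n2+1$ and $z=1-\frac n2-it$, we find
$$A(t):=\frac1{2\pi}\int_0^\infty m(\rho)\rho^{-it}\frac{d\rho}\rho=-\frac{2^{-it}\,\Gamma(\frac n2)\,\Gamma(1-\frac{it}2)}{4\pi\,\Gamma(1+\frac n2+\frac{it}2)}.$$
Stirling's formula gives $|A(t)|\le C(1+|t|)^{-n/2}$, which is integrable because $n\ge3$. By Fourier inversion in the variable $\log\rho$, we have $m(\rho)=\int A(t)\rho^{it}dt$ for all $\rho>0$. Since $m(0)=0$, formula \eqref{eq:spectral} and Fubini's theorem give
$$S_rx-B_rx=\int_{\xi\ne0}m(r|\xi|)\,dE(\xi)x=I_rg,\qquad g(t)=A(t)\int_{\xi\ne0}|\xi|^{it}dE(\xi)x.$$
The function $g$ is continuous, and $\|g(t)\|_2\le|A(t)|\,\|x\|_2$.
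\end{proof}

\begin{lemma}\label{lem:RL}
Let $g\in L_1(\R;L_2)$. There is $a\in L_2^+$ with $\|a\|_2\le2\int\|g(t)\|_2\,dt$ such that
$$\pm\Re I_rg\le a,\qquad\pm\Im I_rg\le a\qquad\text{for all }r>0.$$
Moreover, $I_rg\to0$ b.a.u.\ as $r\to0$ and as $r\to\infty$.
\end{lemma}

\begin{proof}
For a scalar $\zeta$ of modulus one and $y\in L_2$,
$$\Re(\zeta y)=\Re\zeta\,\Re y-\Im\zeta\,\Im y\le|\Re y|+|\Im y|.$$
So $a=\int(|\Re g(t)|+|\Im g(t)|)\,dt$ has the stated properties. The projection $1_{[0,1]}(a)$ then shows that $(I_r)$ is of weak type $2$ on $L_1(\R;L_2)$.

Finite sums $g(t)=\sum_kh_k(t)y_k$, with $h_k\in L_1(\R)$ and $y_k\in L_2\cap\M$, are dense in this space. For them $\|I_rg\|_\infty\to0$ as $|\log r|\to\infty$, by the scalar Riemann--Lebesgue lemma. Now apply Lemma \ref{lem:banach}.
\end{proof}

The passage to other exponents rests on the following inequality.

\begin{proposition}\label{pro:key}
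Let $n/(n-1)<p<\infty$ and $x\in L_p^+$. There is $a\in L_2^+$ with $\|a\|_2^2\le C\|x\|_p^p$ such that
$$S_rx\le1+CB_r(x^p)+a\qquad\text{for all }r>0.$$
\end{proposition}

We first explain how it completes the argument.

\begin{proof}[Proof of Theorem \ref{thm:jones}]
Let $x\in L_p^+$, and take $a$ as in Proposition \ref{pro:key}. Let $f$ be the projection that Proposition \ref{pro:ball} associates with $x^p\in L_1$, and put $e=f\wedge1_{[0,1]}(a)$. Then
$$\tau(e^\perp)\le C\|x^p\|_1+\|a\|_2^2\le C\|x\|_p^p,\qquad0\le e(S_rx)e\le C\quad(r>0).$$
Thus $(S_r)$ is of weak type $p$, and so is $(S_r-B_r)$. By Lemmas \ref{lem:mellin} and \ref{lem:RL}, $S_rx-B_rx\to0$ b.a.u.\ at both ends when $x\in L_2\cap L_p$. Lemma \ref{lem:banach} extends this to every $x\in L_p$, and Theorem \ref{thm:wiener} identifies the limits of $S_rx$.
\end{proof}

To prove Proposition \ref{pro:key} we thicken the sphere. A shell of relative width $1/N$ is dominated by $CN$ times the ball, and Lemma \ref{lem:mellin} controls the error.

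\begin{lemma}\label{lem:shell}
Let $x\in L_2^+$ and $N\ge1$. There is $a\in L_2^+$ with $\|a\|_2\le CN^{1-n/2}\|x\|_2$ such that
$$S_rx\le CNB_rx+a\qquad\text{for all }r>0.$$
\end{lemma}

\begin{proof}
Let $\varphi$ be the real polynomial of degree less than $n$ such that $\int_0^1\varphi(s)q(s)\,ds=q(0)$ for all polynomials $q$ of degree less than $n$. By Taylor's formula, the function
$$\psi(t)=1-\int_0^1\varphi(s)2^{-ist}ds$$
satisfies $|\psi(t)|\le C\min(1,|t|^n)$. With $g$ as in Lemma \ref{lem:mellin}, put
$$d_r=S_rx-B_rx=I_rg,\qquad h(t)=\psi(t/N)g(t).$$
Then
\begin{equation}\label{eq:split}
d_r=\int_0^1\varphi(s)\,d_{2^{-s/N}r}\,ds+I_rh .
\end{equation}

Since $x\ge0$, we have $\pm d_r\le S_rx+B_rx$. After a change of variable, the first term of \eqref{eq:split} is therefore at most
$$CN\int_0^{1}\big(S_{2^{-s}r}x+B_{2^{-s}r}x\big)\,ds\le CNB_rx .$$
The last step uses $\beta_{2^{-s}r}\le2^n\beta_r$ for $0\le s\le1$, and the polar coordinate formula $\beta_r=n\log2\int_0^\infty2^{-ns}\sigma_{2^{-s}r}\,ds$.

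The second term $I_rh$ is self-adjoint by \eqref{eq:split}. Lemma \ref{lem:RL} bounds it, for all $r$, by one operator $a\in L_2^+$ with
$$\|a\|_2\le C\|x\|_2\int_\R\min(1,|t/N|^n)\,|t|^{-n/2}dt\le CN^{1-n/2}\|x\|_2 .$$
Adding $B_rx$ to both sides of \eqref{eq:split} gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:key}]
For $k\ge0$ put $x_k=x1_{(2^k,2^{k+1}]}(x)$ and $N_k=2^{k(p-1)}$. Functional calculus and Chebyshev's inequality give
$$\sum_kN_kx_k\le x^p,\qquad\|x_k\|_2^2\le4\cdot2^{k(2-p)}\|x\|_p^p .$$
Lemma \ref{lem:shell} provides $a_k\in L_2^+$ with $S_rx_k\le CN_kB_rx_k+a_k$ for all $r$, and
$$\|a_k\|_2^2\le C2^{k(p-1)(2-n)}2^{k(2-p)}\|x\|_p^p=C2^{-k((n-1)p-n)}\|x\|_p^p .$$
Since $(n-1)p>n$, the series $a=\sum_ka_k$ converges in $L_2$, and $\|a\|_2^2\le C\|x\|_p^p$. Finally, $x=x1_{[0,1]}(x)+\sum_kx_k$ in $L_p$, so
\[S_rx\le1+\sum_kS_rx_k\le1+CB_r(x^p)+a.\qedhere\]
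\end{proof}

\section{Dimension-free maximal inequalities}

Our weak type estimates also yield the maximal inequalities of \cite[Theorems 4.2 and 6.1]{Hon}, including the dependence on $n$ noted there.

We use the maximal norm $\|\sup_r^+y_r\|_p$ of Pisier and Junge; see \cite[Section 2]{JX}. For a positive family it equals $\inf\{\|a\|_p:y_r\le a\text{ for all }r\}$. It is also the supremum of the maximal norms of the finite subfamilies. A family $(T_r)$ is of \emph{strong type $p$} if $\|\sup_r^+T_rx\|_p\le C\|x\|_p$ for all $x\in L_p$.

\begin{theorem}\label{thm:strong}
{\rm(i)} For $1<p\le\infty$ there is a constant $C_p$, depending only on $p$, such that
$$\big\|{\sup_{r>0}}^+B_rx\big\|_p\le C_p\|x\|_p\qquad(x\in L_p,\ n\ge1).$$
The same bound holds for $(S_r)$ when $n\ge3$ and $p>n/(n-1)$.

{\rm(ii)} There is an absolute constant $C$ such that, for $x\in L_1$ and $\lambda>0$, some projection $e$ satisfies $\tau(e^\perp)\le Cn\|x\|_1/\lambda$ and $\sup_r\|e(B_rx)e\|_\infty\le\lambda$.
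\end{theorem}

For (i) we quote the Marcinkiewicz theorem of Junge and Xu \cite[Theorem 3.1]{JX}, of which \cite{CR} gives a short proof. It implies the following. Let $1\le q<p<\infty$, and let $(T_r)$ be positive linear maps on $L_q+\M$ that are contractive on $\M$ and of weak type $q$ on $L_q$. Then $(T_r)$ is of strong type $p$, with a constant depending only on $p$, $q$ and the weak type constant. The dependence on $n$ is then removed by Stein's method of rotations \cite{Ste,SS}, as in \cite{Hon13}.

\begin{proof}
(i) The case $p=\infty$ is trivial. For $p<\infty$, interpolating the weak type estimates of Sections 3 and 4 gives both bounds with constants depending on $p$ and $n$.

Let $k\ge3$ be the least integer with $p>k/(k-1)$, and let $n\ge k$. For $U\in O(n)$, the formula $\alpha_U(v)=\alpha(Uv)$ defines an action of $\R^k\subset\R^n$. If $S_r^U$ denotes its spherical averages, then
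$$S_rx=\int_{O(n)}S^U_rx\,dU.$$
Minkowski's inequality, applied to finite sets of radii, shows that the spherical constant for dimension $k$ also serves in dimension $n$. This covers every $n$ allowed for spheres.

For $x\ge0$, a majorant of $(S_rx)$ is a majorant of $(B_rx)$, by polar coordinates. This bounds the ball averages uniformly for $n\ge k$, and only finitely many dimensions remain.

(ii) Put $t_0=r^2/n$ and $t=(1+s)t_0$, where $0\le s\le n^{-1/2}$. The density of $\beta_r$ with respect to $\gamma_t$ is at most
$$\Gamma(\tfrac n2+1)(2/n)^{n/2}\exp\Big(\frac n2\Big(\log(1+s)+\frac1{1+s}\Big)\Big).$$
Since $\log(1+s)+(1+s)^{-1}\le1+s^2$, Stirling's formula bounds this by $c_0\sqrt n$ with $c_0$ absolute. Use this comparison instead of \eqref{eq:gauss} in the proof of Proposition \ref{pro:ball}. For large $j$ there are at least $jt_0/(2\sqrt n)$ admissible integers $k$, all at most $2jt_0$. The final bound $48c$ therefore becomes $48c_0n$. Homogeneity and decomposition into four positive parts give (ii).
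\end{proof}

\section{Appendix}

The transference principle \cite[Theorem 3.1]{Hon} was not needed above. For completeness we derive it from Lemma \ref{lem:limit}, by averaging the majorant or the projection in Calder\'on's argument \cite{Cal}; compare \cite{HLW}.

\begin{theorem}
Let $1\le p<\infty$, and let $(\nu_t)$ be compactly supported probability measures on $\R^n$. On $L_p(L_\infty(\R^n)\overline\otimes\M)=L_p(\R^n;L_p)$ put $A_tf(v)=\int f(v+u)\,d\nu_t(u)$. If $(A_t)$ is of strong (resp.\ weak) type $p$, then so is $(\alpha(\nu_t))$ on $L_p$.
\end{theorem}

The completely bounded form follows by applying this to $\alpha\otimes\mathrm{id}$ on tensor products. The case $p=\infty$ is trivial.

\begin{proof}
Let $x\in L_p^+$ and $y_t=\alpha(\nu_t)x$. Let $V_j$ be the volume of the ball of radius $j^2$, and put
$$f_j(v)=1_{\{|v|\le j^2+j\}}\,\alpha(v)x,\qquad P_jh=\int\alpha(-v)h(v)\,d\beta_{j^2}(v).$$
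Then $\|f_j\|_p^p/V_j\to\|x\|_p^p$. The map $P_j$ is positive, and $\|P_jh\|_q^q\le\|h\|_q^q/V_j$ for $1\le q<\infty$. For fixed $t$ and large $j$, we have $A_tf_j(v)=\alpha(v)y_t$ whenever $|v|\le j^2$.

In the strong case, take a majorant $a_j$ of $(A_tf_j)_t$ with $\|a_j\|_p\le C\|f_j\|_p$. For large $j$, the operator $P_ja_j$ majorizes any given finite set of the $y_t$. Also $\limsup_j\|P_ja_j\|_p\le C\|x\|_p$, which proves the claim.

In the weak case, let $e_j$ be the projection given by \eqref{eq:weak} for $f_j$. For fixed $t$ and large $j$, we have $\|y_t^{1/2}\,\alpha(-v)(e_j(v))\|_\infty^2\le C$ for almost every $|v|\le j^2$. By convexity, $w_j=1-P_j(e_j^\perp)$ satisfies $\|y_t^{1/2}w_j\|_\infty^2\le C$. Since $\limsup_j\tau(1-w_j)\le C\|x\|_p^p$, Lemma \ref{lem:limit} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} J. Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 499--502.

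\bibitem{CR} L. Cadilhac and \'E. Ricard, \emph{Revisiting the Marcinkiewicz theorem for non commutative maximal functions}, arXiv:2210.17201.

\bibitem{Cal} A. P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{59} (1968), 349--353.

\bibitem{CM79} M. Cowling and G. Mauceri, \emph{On maximal functions}, Rend. Sem. Mat. Fis. Milano \textbf{49} (1979), 79--87.

\bibitem{CM85} M. Cowling and G. Mauceri, \emph{Inequalities for some maximal functions. I}, Trans. Amer. Math. Soc. \textbf{287} (1985), 431--455.

\bibitem{Gar} A. M. Garsia, \emph{A simple proof of E. Hopf's maximal ergodic theorem}, J. Math. Mech. \textbf{14} (1965), 381--382.

\bibitem{Hon13} G. Hong, \emph{The behavior of the bounds of matrix-valued maximal inequality in $\R^n$ for large $n$}, Illinois J. Math. \textbf{57} (2013), 855--869.

\bibitem{Hon} G. Hong, \emph{Noncommutative ergodic averages of balls and spheres over Euclidean spaces}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 418--436. Theorem numbers refer to arXiv:1701.04933.

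\bibitem{HLW} G. Hong, B. Liao and S. Wang, \emph{Noncommutative maximal ergodic inequalities associated with doubling conditions}, Duke Math. J. \textbf{170} (2021), 205--246.

\bibitem{Jam} P. Jaming, \emph{The spherical ergodic theorem revisited}, Expo. Math. \textbf{27} (2009), 257--269.

\bibitem{JW} Y. Jiao and M. Wang, \emph{Noncommutative harmonic analysis on semigroups}, arXiv:1702.08746.

\bibitem{Jon} R. L. Jones, \emph{Ergodic averages on spheres}, J. Anal. Math. \textbf{61} (1993), 29--45.

\bibitem{JM} M. Junge and T. Mei, \emph{BMO spaces associated with semigroups of operators}, Math. Ann. \textbf{352} (2012), 691--743.

\bibitem{JX} M. Junge and Q. Xu, \emph{Noncommutative maximal ergodic theorems}, J. Amer. Math. Soc. \textbf{20} (2007), 385--439.

\bibitem{LL} X. Lai and S. Liu, \emph{Noncommutative maximal averages over submanifolds and variable hypersurfaces}, arXiv:2609.34906.

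\bibitem{LLLW} W. Li, W. Li, J. Liu and L. Wu, \emph{Noncommutative Stein's maximal spherical means}, arXiv:2310.14150.

\bibitem{Mei} T. Mei, \emph{Operator valued Hardy spaces}, Mem. Amer. Math. Soc. \textbf{188} (2007), no. 881.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003, 1459--1517.

\bibitem{Rub} J. L. Rubio de Francia, \emph{Maximal functions and Fourier transforms}, Duke Math. J. \textbf{53} (1986), 395--404.

\bibitem{Ste} E. M. Stein, \emph{Some results in harmonic analysis in $\R^n$, for $n\to\infty$}, Bull. Amer. Math. Soc. \textbf{9} (1983), 71--73.

\bibitem{SS} E. M. Stein and J.-O. Str\"omberg, \emph{Behavior of maximal functions in $\R^n$ for large $n$}, Ark. Mat. \textbf{21} (1983), 259--269.

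\bibitem{Wat} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{Wie} N. Wiener, \emph{The ergodic theorem}, Duke Math. J. \textbf{5} (1939), 1--18.

\bibitem{Yea} F. J. Yeadon, \emph{Ergodic theorems for semifinite von Neumann algebras. I}, J. London Math. Soc. (2) \textbf{16} (1977), 326--332.

\end{thebibliography}

\end{document}
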